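# A short proof of compactness for singular minimal hypersurfaces with bounded area and a Jacobi eigenvalue bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in all dimensions, of Dey's compactness theorem for singular minimal hypersurfaces with bounded area and $p$-th Jacobi eigenvalue bounded below. We do not quote the Schoen–Simon theorem or any other sheeting theorem, curvature estimate or removable singularity theorem for stable hypersurfaces. They are replaced by one elementary lemma: if the tangent plane is tilted at one point, then it is tilted on a set of definite area. The only result about stability that we quote is Simons' theorem on cones.

## 1. The theorem and its earlier proofs

Let $(N^{n+1},g)$ be a closed Riemannian manifold, $n\ge2$. All varifolds are $n$-dimensional. The set $\operatorname{reg}V$ consists of the points of $\operatorname{spt}V$ near which $\operatorname{spt}V$ is a smooth embedded hypersurface, and $\operatorname{sing}V=\operatorname{spt}V\setminus\operatorname{reg}V$.

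Fix $\alpha\ge0$ and an integer $p\ge1$. For a stationary varifold $V$ and a smooth vector field $X$ with flow $\Phi_t$, put
$$Q_V(X)=\frac{d^2}{dt^2}\Big|_{t=0}\|(\Phi_t)_\#V\|(N)+\alpha\int|X|^2\,d\|V\|.$$
We write $\lambda_p(V)\ge-\alpha$ if there is no $p$-dimensional space of vector fields on which the quadratic form $Q_V$ is negative definite. This agrees with [D, Definition 3.2], which is phrased with families of diffeomorphisms. Indeed, by stationarity, the second derivative of mass along a path of diffeomorphisms depends only on its initial velocity.

**Theorem 1.** *Let $V_k$ be stationary integral varifolds in $N$ with*
$$\mathcal H^{n-2}(\operatorname{sing}V_k)<\infty,\qquad \|V_k\|(N)\le\Lambda,\qquad\lambda_p(V_k)\ge-\alpha .$$
*Then a subsequence converges as varifolds (equivalently, in the $\mathbf F$ metric) to a stationary integral varifold $V$, and:*

*(a) $\|V\|(N)\le\Lambda$ and $\lambda_p(V)\ge-\alpha$;*

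*(b) $\dim\operatorname{sing}V\le n-7$;*

*(c) there is a set $\mathcal Y\subset\operatorname{reg}V$ of at most $p-1$ points such that the convergence is smooth and graphical over compact subsets of $\operatorname{reg}V\setminus\mathcal Y$.*

Statement (b) means that $\mathcal H^s(\operatorname{sing}V)=0$ for all $s>n-7$, and that $\operatorname{sing}V=\emptyset$ if $n\le6$. Statement (c) means that near each point of $\operatorname{reg}V\setminus\mathcal Y$, for large $k$, $\operatorname{spt}V_k$ consists of boundedly many disjoint graphs over $\operatorname{reg}V$ of functions tending smoothly to zero.

Dey's theorem [D, Theorem 1.2] is the case of connected hypersurfaces of multiplicity one with $\mathcal H^{n-2}(\operatorname{sing}V_k)=0$.

### Earlier proofs

For $n\le6$ and smooth hypersurfaces, the theorem is due to Sharp [Sh] when $\alpha=0$ and to Ambrozio, Carlotto and Sharp [ACS] in general. Both rest on the regularity theory of Schoen and Simon [SS].

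Dey first proves that the varifold eigenvalue bounds agree with those of the regular part. He then observes that the proofs in the 57-page paper [SS] go through with a changed constant. For the exceptional points when $n\le6$, he refers to [ACS].

The core of [SS] is a sheeting theorem, proved by a partial multivalued graph decomposition and linearisation. The simplest proof of it that I know is Bellettini's [B]. For stable hypersurfaces in Euclidean space, he bounds the supremum of the tilt by the $L^2$ tilt-excess, using De Giorgi iteration. Bellettini, Li, Parise and Sarnataro [BLPS] extend the method to stable free-boundary hypersurfaces in Riemannian manifolds. They obtain $L^2$-to-$L^\infty$ estimates at small scales by iterating the $L^2$ energies of truncations of the tilt. The more general theories in [Wi] and [MX] build on [SS] and [B], respectively.

The shortest existing route to Theorem 1 is therefore to adapt the estimates of [B, BLPS] to the term $\alpha$, repeat the cone analysis of [SS], and finish as in [D] and [ACS].

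### What is new

The contribution is the proof, which is simpler than that route in three ways.

1. **No excess estimate is needed.** We prove only a lower bound for the area of the tilted region (Lemma 4), which is exactly what varifold convergence requires. It follows from one inequality between two areas,
$$\mu(r)^{1-1/n}\le Cr^{-3}\mu(3r),$$
by a one-line induction. We give up the quantitative estimate of [B], which Theorem 1 does not need.
2. **Lower-order terms need no separate treatment.** The ambient curvature, the constant $\alpha$ and the bending of the limit contribute only bounded integrands on the tilted region, so they are absorbed in $\mu(3r)$. None of them has to be small.
3. **One local theorem does everything.** Theorem 2 gives the smooth convergence, the dimension bound and the removal of the exceptional points, including for $n=2$. The eigenvalue comparison [D, Theorem 3.5] and the appeal to [ACS] disappear.

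Several ideas are borrowed, and all of them are proved here in the form used. The differential inequality for the tilt is Schoen's (see [SS]). Testing stability with a truncated tilt is Bellettini's idea, and the Riemannian tilt function appears in [BLPS]. The induction is a De Giorgi–Stampacchia level-set argument, run outward from a point. The cone analysis, including the slicing, follows [SS]. The disjoint-ball and punctured-ball arguments follow [Sh, ACS, D], and the two-sidedness argument adapts [Sa].

## 2. Classical facts and the local theorem

We work in an open set $U\subset\mathbb R^{n+1}$ with a smooth metric. Balls $B_r(x)$ are Euclidean. On a hypersurface $\Sigma$, the symbols $\nabla$, $\Delta$ and $A$ denote the induced gradient, the Laplacian and the shape operator. Integrals are with respect to area unless indicated.

We quote five facts.

**(F1) Varifolds** [Al; Si, §§17, 41, 42]. Stationary integral varifolds in $N$ of mass at most $\Lambda$ form a compact set. By monotonicity, a stationary integral varifold satisfies $cr^n\le\|V\|(B_r(x))\le Cr^n$ for small $r$, locally uniformly in $x\in\operatorname{spt}V$. Hence convergence of such varifolds implies local Hausdorff convergence of their supports. By the constancy theorem, a stationary integral varifold supported in a connected smooth hypersurface is a constant multiple of it. In particular, $\operatorname{reg}V$ is minimal and has locally constant multiplicity.

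**(F2) Tangent cones** [Si, §42; W]. A stationary integral varifold has tangent cones at each point of its support. They are nonzero stationary integral cones in Euclidean space. The *spine* of a cone $\mathbf C$ is the linear space of translations preserving it. At a point of $\operatorname{spt}\mathbf C$ outside the spine, every tangent cone of $\mathbf C$ has a spine of larger dimension. For any stationary integral varifold, the points at which all tangent cones have spines of dimension at most $j$ form a set of Hausdorff dimension at most $j$ (Almgren).

**(F3) The Michael–Simon inequality** [MS]. Let $\Sigma$ be minimal, $K\subset U$ compact, and $f\ge0$ Lipschitz with compact support in $\Sigma\cap K$. Then, with $C$ independent of $\Sigma$ and $f$,
$$\Big(\int_\Sigma f^{n/(n-1)}\Big)^{1-1/n}\le C\int_\Sigma(|\nabla f|+f).$$

**(F4) Elliptic theory** [LU, GT]. A Lipschitz weak solution of the minimal graph equation of a smooth metric is smooth. Its derivatives have interior bounds depending only on its Lipschitz norm and the metric. Two solutions $u\le v$ on a connected domain satisfy $u<v$ or $u\equiv v$.

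**(F5) Simons' theorem** [Sim; Si, Appendix B]. Let $2\le m\le6$, and let $L$ be a closed connected embedded minimal hypersurface of $S^m$. Suppose the cone over $L$ satisfies $\int|A|^2\phi^2\le\int|\nabla\phi|^2$ for all smooth $\phi$ compactly supported away from the vertex. Then $L$ is an equator.

We write $g_k\to g$ if these metrics are induced by embeddings into a fixed Euclidean space that converge smoothly on compact sets. By Nash's theorem this holds for a constant sequence, and it is preserved by coordinate changes and blow-ups. A $g_k$-stationary varifold then has locally uniformly bounded mean curvature in that Euclidean space. So the constants in (F1), (F3) and (F4) are uniform in $k$, given local mass bounds.

**Definition.** Let $a\ge0$. A stationary integral varifold $V$ in $(U,g)$ is *$a$-stable* if $\operatorname{sing}V$ has locally finite $\mathcal H^{n-2}$ measure and $\Sigma=\operatorname{reg}V$ satisfies
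$$\int_\Sigma|A|^2\phi^2\le\int_\Sigma\big(|\nabla\phi|^2+a\phi^2\big)\qquad\text{for all }\phi\in\operatorname{Lip}_c(\Sigma).\tag{1}$$
A convergent sequence $V_k\to V$ in $U$ is *admissible* if $V_k$ is $a_k$-stable for a metric $g_k$, the $a_k$ are bounded, $g_k\to g$, and $V$ is stationary and integral for $g$. The domain of $(V_k,g_k)$ need only contain each compact subset of $U$ for large $k$.

**Theorem 2.** *If $V_k\to V$ is admissible, then the convergence is smooth and graphical near every point of $\operatorname{reg}V$, and $\dim\operatorname{sing}V\le n-7$.*

We prove this in Sections 3–5, using the following standard cutoffs.

**Lemma 3.** *Let $V$ be a stationary integral varifold in $U$, and let $S\subset\operatorname{spt}V$ be compact with $\mathcal H^{n-2}(S)<\infty$. There are Lipschitz functions $\zeta_j:U\to[0,1]$, each vanishing near $S$, with $\zeta_j\to1$ off $S$ and $\int_{\operatorname{reg}V}|\nabla\zeta_j|^2\to0$.*

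*Proof.* Given a neighbourhood $G$ of $S$, cover $S$ by finitely many small balls $B_{r_i}(x_i)$ with $x_i\in S$, $B_{2r_i}(x_i)\subset G$ and $\sum r_i^{n-2}\le C$. Here $C$ is independent of $G$. The function
$$\psi=\min_i\min\{1,(|x-x_i|/r_i-1)_+\}$$
vanishes near $S$ and equals $1$ off $G$. By (F1), $\int|\nabla\psi|^2\le C'$, with $C'$ independent of $G$.

Choose such functions $\psi_1,\psi_2,\dots$ for neighbourhoods $G_1\supset G_2\supset\cdots$ shrinking to $S$, with $\psi_i=0$ on $G_{i+1}$. At almost every point at most one of their gradients is nonzero. So $\zeta_j=(\psi_1+\dots+\psi_j)/j$ satisfies $\int|\nabla\zeta_j|^2\le C'/j$ and has the other required properties. ∎

## 3. Tilt at one point forces tilt on a definite area

Let $E$ be a smooth unit vector field on $(U,g)$. The *tilt* of a hypersurface is $\tau=|E^\top|\in[0,1]$, the length of the tangential part of $E$.

**Lemma 4.** *Let $V$ be $a$-stable in $(U,g)$ and $\Sigma=\operatorname{reg}V$. Let $K\subset U$ be compact and $0<\delta\le\frac1{8n}$. If $x_0\in\Sigma$, $B_\delta(x_0)\subset K$ and $\tau(x_0)>2\delta$, then*
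$$\mathcal H^n\big(\Sigma\cap B_\delta(x_0)\cap\{\tau>\delta\}\big)\ge\varepsilon .$$
*Here $\varepsilon>0$ depends only on $n,a,\delta$, the constant in (F3), and $C^2$ bounds for $g$, $g^{-1}$ and $E$ on $K$.*

*Proof.* All constants, including those in $O(\cdot)$, have this dependence.

**Step 1: the equation for the tilt.** Let $\nu$ be a local unit normal, $\bar\nabla$ the ambient connection, $A=\bar\nabla\nu$ and $h=\langle\nu,E\rangle$. In an orthonormal tangent frame,
$$\nabla h=AE^\top+\sum_i\langle\nu,\bar\nabla_{e_i}E\rangle e_i .$$
The sum is $O(1)$ and its divergence is $O(1+|A|)$. Also $\nabla E^\top=-hA+O(1)$, and $\operatorname{div}A=O(1)$ by the Codazzi equation and minimality. Therefore
$$\Delta h=-|A|^2h+O(1+|A|).$$

Now work on $\{\tau\ge\delta\}$. Differentiating $\tau^2=1-h^2$ gives
$$\tau\nabla\tau=-h\nabla h,\qquad\tau\Delta\tau=-h\Delta h-|\nabla h|^2/\tau^2.$$
With the unit vector $v=E^\top/\tau$, we obtain
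$$\tau(\Delta\tau+|A|^2\tau)=|A|^2-|Av|^2+O(1+|A|).$$
Since $A$ is trace-free, each eigenvalue $\kappa$ satisfies $\kappa^2\le(n-1)(|A|^2-\kappa^2)$. Hence $|Av|^2\le(1-\frac1n)|A|^2$. Dividing by $\tau\in[\delta,1]$ and using Young's inequality, we get
$$\Delta\tau+|A|^2\tau\ge\frac{|A|^2}{2n}-C,\qquad|\nabla\tau|\le|A|+C\qquad\text{on }\{\tau\ge\delta\}.\tag{2}$$

**Step 2: stability.** Let $t\in[\delta,2\delta]$, $w=(\tau-t)_+$ and $\eta\in\operatorname{Lip}_c(\Sigma)$. Integration by parts gives
$$\int|\nabla(w\eta)|^2=\int w^2|\nabla\eta|^2-\int_{\{\tau>t\}} w\eta^2\Delta\tau.$$
So (1) with $\phi=w\eta$ reads
$$\int_{\{\tau>t\}} w\eta^2\big(\Delta\tau+|A|^2\tau-t|A|^2\big)\le\int w^2\big(|\nabla\eta|^2+a\eta^2\big).$$
Since $t\le\frac1{4n}$ and $w\le1$, (2) yields
$$\int(\tau-t)_+|A|^2\eta^2\le C\int_{\{\tau>t\}}\big(\eta^2+|\nabla\eta|^2\big).\tag{3}$$
This extends to every $\eta\in\operatorname{Lip}_c(U)$ supported in $K$. To see this, apply it to $\eta\zeta_j$, with $\zeta_j$ from Lemma 3 for $S=\operatorname{sing}V\cap K$, and use Fatou's lemma.

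**Step 3: an inequality between two areas.** On $\Sigma$ define
$$d(x)=\max\{|x-x_0|,\ 2\delta-\tau(x)\},\qquad\Omega_r=\{d<r\},\qquad\mu(r)=\mathcal H^n(\Omega_r).$$
We must bound $\mu(\delta)$ from below.

Let $0<r\le\delta/3$. In (3) take $t=2\delta-3r$ and $\eta=\min\{1,(3-|x-x_0|/r)_+\}$. On $\Omega_{2r}$ we have $\eta=1$ and $\tau-t>r$, while the right side of (3) is at most $Cr^{-2}\mu(3r)$. Thus $\int_{\Omega_{2r}}|A|^2\le Cr^{-3}\mu(3r)$. By Cauchy–Schwarz,
$$\int_{\Omega_{2r}}(1+|A|)\le Cr^{-2}\mu(3r).$$

The function $f=\min\{1,(2-d/r)_+\}$ equals $1$ on $\Omega_r$ and vanishes off $\Omega_{2r}$. By (2), $|\nabla f|\le C(1+|A|)/r$. Apply (F3) to $f\zeta_j$ and let $j\to\infty$. This gives
$$\mu(r)^{1-1/n}\le Cr^{-3}\mu(3r).\tag{4}$$

**Step 4: induction.** Put $\theta(r)=r^{-3n}\mu(r)$. Then (4) becomes $\theta(r)^{1-1/n}\le C_1\theta(3r)$, so
$$\theta(r)\ge C_1^{-n}\quad\Longrightarrow\quad\theta(3r)\ge C_1^{-n}.$$
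Since $x_0$ is regular and $\tau(x_0)>2\delta$, we have $\Omega_r=\Sigma\cap B_r(x_0)$ for small $r$. Hence $\theta(r)\to\infty$ as $r\to0$. Starting at $r=3^{-i}\delta$ with $i$ large, we reach $\theta(\delta)\ge C_1^{-n}$. Take $\varepsilon=C_1^{-n}\delta^{3n}$. ∎

## 4. Sheets

Let $D\subset\mathbb R^n$ be the open ball of radius $\rho$ about $0$. Put $Z=D\times(-\rho,\rho)$, and let $\pi$ be the projection onto $\mathbb R^n$.

**Lemma 5.** *Let $V_k\to V$ be admissible in $U\supset\overline Z$, with $\operatorname{spt}V\subset\{x_{n+1}=0\}$. For large $k$, the set $\operatorname{spt}V_k\cap Z$ is a union of boundedly many disjoint smooth minimal graphs over $D$. Their defining functions tend to $0$ in $C^1(D)$ and in $C^\infty_{\rm loc}(D)$.*

*Proof.* Let $E_k$ be the upward $g_k$-unit normal of the horizontal hyperplanes, and $\tau_k$ the corresponding tilt of $\operatorname{reg}V_k$. Almost every tangent plane of $V$ is horizontal. So, by varifold convergence, the area of $\{\tau_k>\delta\}$ in any compact set tends to zero, for each $\delta>0$. Lemma 4 then shows that $\tau_k\to0$ uniformly on $\operatorname{reg}V_k\cap Z$. By (F1), also $x_{n+1}\to0$ uniformly on $\operatorname{spt}V_k\cap\overline Z$.

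Fix a large $k$. The set $P=\pi(\operatorname{sing}V_k\cap\overline Z)$ is compact, with $\mathcal H^{n-2}(P)<\infty$. Its radial projection from any $x\in D\setminus P$ is $\mathcal H^{n-1}$-null. Hence the segment from $x$ to almost every point of $D$ misses $P$. In particular, $D\setminus P$ is connected.

Over $D\setminus P$, the restriction of $\pi$ to $\operatorname{spt}V_k\cap Z$ is a proper local diffeomorphism, and so a finite covering. Ordering each fibre by height gives smooth functions $u_1<\dots<u_q$ on $D\setminus P$, with $|u_i|+|Du_i|=o(1)$ as $k\to\infty$. Integrating along the segments above shows that they are Lipschitz with constant $o(1)$. They therefore extend to $D$.

The extended graphs lie in $\operatorname{spt}V_k$. The rest of $\operatorname{spt}V_k\cap Z$ is relatively open in the support and lies in the $\mathcal H^n$-null set $P\times\mathbb R$, so it is empty.

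Each $u_i$ solves the minimal graph equation weakly on all of $D$. Indeed, for $\phi\in C_c^\infty(D)$, test the equation with $\phi\zeta_j$, where $\zeta_j$ comes from Lemma 3 for $P$ in the hyperplane $\mathbb R^n$. Since $Du_i$ is bounded, the term containing $\nabla\zeta_j$ tends to zero.

By (F4), the $u_i$ are smooth, are strictly ordered on $D$, and tend to zero in $C^\infty_{\rm loc}$. The mass bound bounds $q$. ∎

Near a point of $\operatorname{reg}V$ we can choose coordinates that flatten $\operatorname{spt}V$. So Lemma 5 proves the first assertion of Theorem 2.

## 5. Cones

Call a cone *flat* if its support is a hyperplane. Let $\mathscr C$ be the class of nonzero cones in Euclidean $\mathbb R^{n+1}$ that are limits of admissible sequences with $a_k\to0$.

**Lemma 6.** *Let $V_k\to V$ be admissible, and let $\mathbf C$ be a tangent cone of $V$ at $x\in\operatorname{spt}V$. Then $\mathbf C\in\mathscr C$. If $\mathbf C$ is flat, then $x\in\operatorname{reg}V$.*

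*Proof.* Choose affine coordinates in which $x=0$ and $g(0)$ is Euclidean. Write $\mathbf C=\lim_jV^j$, where the superscript denotes dilation by $1/r_j$ and $r_j\to0$. The varifold $V_k^j$ is $r_j^2a_k$-stable for the metric with coefficients $g_k(r_j\,\cdot)$, and $V_k^j\to V^j$ as $k\to\infty$. So $V^j_{k_j}\to\mathbf C$ is admissible whenever $k_j$ grows fast enough. Hence $\mathbf C\in\mathscr C$.

Now suppose, after a rotation, that $\operatorname{spt}\mathbf C=\{x_{n+1}=0\}$, and take $\rho=1$. There is a $j$ such that, for infinitely many $k$, the set $\operatorname{spt}V_k^j\cap Z$ is a union of disjoint minimal graphs over $D$ of $C^1$ norm at most $\frac12$. Otherwise we could choose the $k_j$ above so that this fails for every $j$, contradicting Lemma 5.

Fix this $j$ and let $k\to\infty$. The mass bound bounds the number of graphs. By (F4) and (F1), they subconverge to finitely many weakly ordered smooth minimal graphs whose union is $\operatorname{spt}V^j\cap Z$. By (F4), any two of these are equal or disjoint. So $x$ is regular. ∎

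**Lemma 7.** *The spine of a non-flat cone in $\mathscr C$ has dimension at most $n-7$.*

*Proof.* Choose a non-flat $\mathbf C\in\mathscr C$ whose spine has the largest possible dimension $l$. Then $m=n-l\ge1$. At a point of $\operatorname{spt}\mathbf C$ outside the spine, tangent cones belong to $\mathscr C$ and have larger spines, so they are flat. By Lemma 6 the point is regular. Thus
$$\operatorname{spt}\mathbf C=C_0\times\mathbb R^l\subset\mathbb R^{m+1}\times\mathbb R^l,$$
where the cone $C_0$ is a smooth embedded hypersurface away from $0$. Write points as $(z,y)$.

Let $V_k\to\mathbf C$ be admissible with $a_k\to0$, and put $\Sigma_k=\operatorname{reg}V_k$. By Section 4, the convergence is smooth and graphical away from $\{z=0\}$. We must exclude $m\le6$.

**Case $2\le m\le6$.** Let $\phi\in C_c^\infty(\{z\ne0\})$. For large $k$, its support misses $\operatorname{sing}V_k$. Multiply (1) on each component of $\Sigma_k$ by the multiplicity, sum, and let $k\to\infty$. This gives
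$$\int|A|^2\phi^2\,d\|\mathbf C\|\le\int|\nabla\phi|^2\,d\|\mathbf C\|.$$
Take $\phi=\varphi(z)\chi(y/R)$ with a fixed cutoff $\chi$, divide by $R^l$, and let $R\to\infty$. It follows that each component of $C_0\setminus\{0\}$ satisfies the hypothesis of (F5), and so is a punctured hyperplane. Any two such hyperplanes meet, because $m\ge2$. So there is only one component and $\mathbf C$ is flat, a contradiction.

**Case $m=1$.** Now $C_0$ is a finite union of rays. By the constancy theorem they do not all lie in one line. Choose linearly independent unit vectors $e,e'\in C_0$.

Let $K=\{|z|\le1,\ |y|\le1\}$. By (1) and Lemma 3, $\int_{\Sigma_k\cap K}|A|^2$ is bounded. For each $\sigma>0$, we have $A\to0$ uniformly on $\Sigma_k\cap K\cap\{|z|\ge\sigma\}$. The rest of $\Sigma_k\cap K$ has area at most $C\sigma+o(1)$. Cauchy–Schwarz therefore gives
$$\int_{\Sigma_k\cap K}|A|\to0.\tag{5}$$
Since $g_k$ tends smoothly to the Euclidean metric, the Euclidean shape operator has norm at most $2|A|+o(1)$. So (5) also holds in the Euclidean metric, which we use from now on.

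For almost every $y$, the plane $\mathbb R^2\times\{y\}$ misses the $\mathcal H^{n-1}$-null set $\operatorname{sing}V_k$ and, by Sard's theorem, is transverse to $\Sigma_k$. By (5) and the coarea formula, we can choose such $y_k$ with $|y_k|<1$ and
$$\int_{\Gamma_k}|A|\,d\mathcal H^1\to0,\qquad\text{where }\Gamma_k=\Sigma_k\cap K\cap\{y=y_k\}.$$
For large $k$, $\Gamma_k$ is a compact embedded one-manifold in the unit disc, with boundary on the unit circle. By the graphical convergence near that circle, it has an endpoint within $o(1)$ of $e$. There a unit normal $\nu$ of $\Sigma_k$ is within $o(1)$ of $(e^\perp,0)$.

Follow the arc of $\Gamma_k$ that starts at this endpoint. Along it, $\nu$ changes by at most $\int_{\Gamma_k}|A|=o(1)$. The unit tangent of the arc lies in $\mathbb R^2$ and is orthogonal to $\nu$, so by continuity it stays within $o(1)$ of $-e$. The arc therefore crosses the disc and ends within $o(1)$ of $-e$.

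In the same way, another component of $\Gamma_k$ runs from near $e'$ to near $-e'$. The endpoints of these two arcs alternate around the circle, so the arcs intersect. This contradicts embeddedness. ∎

**End of the proof of Theorem 2.** By Lemmas 6 and 7, every tangent cone at a point of $\operatorname{sing}V$ has a spine of dimension at most $n-7$. If $n\le6$, there are therefore no singular points. If $n\ge7$, (F2) gives $\dim\operatorname{sing}V\le n-7$. ∎

## 6. Proof of Theorem 1

Put $a=\alpha+\max_N|\mathrm{Ric}|$. Call an open set $G\subset N$ *good* for a stationary varifold $W$ if $Q_W(X)\ge0$ for every $X$ compactly supported in $G$.

**Lemma 8.** *Let $W$ be a stationary integral varifold in $N$, and suppose $S=\operatorname{sing}W$ has finite $\mathcal H^{n-2}$ measure. If $B$ is a coordinate ball and $B\setminus S$ is good for $W$, then $W$ is $a$-stable in $B$.*

*Proof.* We first show that $\Sigma=\operatorname{reg}W\cap B$ is two-sided. If not, take a loop in $\Sigma$ along which the normal reverses, and push it off $\Sigma$. This gives a smooth loop in $B\setminus S$ that meets $\Sigma$ exactly once, transversally. It bounds a smooth map $F$ from the closed two-dimensional disc into $B$.

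The vectors $v\in\mathbb R^{n+1}$ for which $F+v$ meets $S$ form a set of dimension at most $(n-2)+2=n$. Together with Sard's theorem, this shows that for almost every small $v$, the map $F+v$ misses $S$ and is transverse to $\Sigma$. Then $(F+v)^{-1}(\Sigma)$ is a compact one-manifold with exactly one boundary point, which is impossible.

So $\Sigma$ has a unit normal $\nu$. For $\phi\in C_c^\infty(\Sigma)$, extend $\phi\nu$ to a field $X$ compactly supported in $B\setminus S$. The second variation formula gives
$$0\le Q_W(X)=\int\Big(|\nabla\phi|^2-\big(|A|^2+\mathrm{Ric}(\nu,\nu)-\alpha\big)\phi^2\Big)\,d\|W\|.$$
Apply this on each component of $\Sigma$ and divide by its multiplicity. We obtain (1) for smooth $\phi$, and then for Lipschitz $\phi$ by approximation. ∎

**Proof of (a).** By (F1), a subsequence converges to a stationary integral varifold $V$ of mass at most $\Lambda$. For fixed $X$, the number $Q_W(X)$ is the integral against $W$ of a fixed continuous function on the Grassmann bundle. Hence $Q_{V_k}\to Q_V$ on each finite-dimensional space of vector fields. Negative definiteness is an open condition, so $\lambda_p(V)\ge-\alpha$.

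**Proof of (c).** Vector fields with disjoint supports are $Q_W$-orthogonal. This gives:

$(*)$ *If $\lambda_p(W)\ge-\alpha$, there are no $p$ vector fields with disjoint supports on each of which $Q_W$ is negative.*

Fix a countable base of coordinate balls for $N$. After passing to a diagonal subsequence, each of these balls is either good for all $V_k$ with $k$ large, or good for no $V_k$ with $k$ large. Let $Y$ be the set of points that lie in no ball of the first kind.

If $Y$ contained $p$ points, they would lie in $p$ disjoint balls of the second kind, contradicting $(*)$ for large $k$. So $|Y|\le p-1$.

In each ball of the first kind, $V_k\to V$ is admissible by Lemma 8. Theorem 2 now gives (c), with $\mathcal Y=Y\cap\operatorname{reg}V$. It also gives
$$\dim(\operatorname{sing}V\setminus Y)\le n-7.\tag{6}$$

**Proof of (b).** For $n\ge7$, this follows from (6) because $Y$ is finite.

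Let $n\le6$. Then (6) says that $\operatorname{sing}V\subset Y$. In particular $\mathcal H^{n-2}(\operatorname{sing}V)<\infty$, even when $n=2$. Suppose $y\in\operatorname{sing}V$.

There is a coordinate ball $B\ni y$ such that $B\setminus\{y\}$ is good for $V$. Otherwise we could choose $p$ fields with $Q_V<0$ one after another, each compactly supported in a punctured ball about $y$ that misses the earlier supports. This would contradict (a) and $(*)$.

By Lemma 8, $V$ is $a$-stable in $B$. Theorem 2, applied to the constant sequence $V$, shows that $y$ is regular. This contradiction proves that $\operatorname{sing}V=\emptyset$. ∎
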